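\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{introthm}{Theorem}
\numberwithin{equation}{section}

\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Min}{Min}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\h}{ht}
\newcommand{\lc}{\mathrm{H}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\an}{\mathrm{a}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\wR}{\widehat{R}}
\newcommand{\wM}{\widehat{M}}
\newcommand{\wX}{\widehat{X}}
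\newcommand{\lo}{\longrightarrow}

\title{Truncated Cousin complexes and applications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Over a local ring with Cohen-Macaulay formal fibres, a finitely generated module has finitely generated Cousin cohomologies if and only if it has a uniform local cohomological annihilator, if and only if its completion is equidimensional. We give a short proof of this theorem of Dibaei and Jafari. It consists of one induction along the truncations of the Cousin complex and one application of local duality. The same argument shows that finiteness of the Cousin cohomologies forces the formal fibres over the support of the module to be Cohen-Macaulay, which answers a question in Jafari's thesis.

\medskip\noindent
\textbf{Key words and phrases.} Cousin complex, uniform local cohomological annihilator, formal fibre, local duality.

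\noindent
\textbf{2020 Mathematics Subject Classification.} 13D02; 13D45; 13C14.
\end{abstract}

\section*{Introduction}

Cousin complexes first appeared in the duality theory of Grothendieck and Hartshorne \cite{H}. In 1969, Sharp \cite{S} constructed the Cousin complex $\C_R(M)$ of a module $M$ over a commutative noetherian ring $R$. For finitely generated $M$, its cohomology measures how far $M$ is from being Cohen-Macaulay. The complex is called \emph{finite} if all its cohomology modules are finitely generated.

In 2001, Dibaei and Tousi \cite{DT} proved finiteness for equidimensional $(S_2)$ modules over a local ring with a dualizing complex. Dibaei \cite{D} extended this to rings with Cohen-Macaulay formal fibres by means of a theorem of Petzl \cite{P}, which compares $\C_R(M)\otimes_R\wR$ with $\C_{\wR}(\wM)$. Kawasaki \cite{K} obtained finiteness without the condition $(S_2)$, and also over non-local rings.

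A \emph{uniform local cohomological annihilator} of $M$ is an element $x\in R$, lying in no minimal prime of $M$, such that $x\lc^i_\fm(M)=0$ for all maximal ideals $\fm$ and all $i<\dim M_\fm$. Zhou \cite{Z} studied the rings having such elements. Dibaei and Jafari \cite{DJ} connected them with Cousin complexes, and the final form of this connection is the main theorem of Jafari's thesis.

\begin{introthm}[{\cite[Theorems 2.2.13 and 2.3.3]{J}}]\label{intro}
Let $R$ be a local ring with Cohen-Macaulay formal fibres. For a finitely generated $R$-module $M$, the following are equivalent.
\begin{itemize}
\item[\rm(i)] $\wM$ is an equidimensional $\wR$-module.
\item[\rm(ii)] $\C_R(M)$ is finite.
\item[\rm(iii)] $M$ has a uniform local cohomological annihilator.
\end{itemize}
The implication {\rm(ii)$\Rightarrow$(iii)} holds over any noetherian ring if $\dim M<\infty$.
\end{introthm}

The hard implication is (i)$\Rightarrow$(ii). In \cite{J} one passes to $\wR$ by Petzl's theorem, replaces the module by an $(S_1)$ quotient and then by its double canonical module, compares the Cousin complexes at each step, and finally uses the description of the Cousin complex through a dualizing complex. The duality theory of \cite{NS} treats the complete case more directly, but one still has to descend to $R$.

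Our proof needs none of these reductions. It uses only the Cousin complex of $M$ itself, over $R$. Cut this complex off by a cokernel in degree $n$, and suppose that the resulting complex $T_n$ has finitely generated cohomology. Local duality gives an ideal $I$ of $M$-height greater than $n$ which kills the next Cousin cohomology. That cohomology therefore embeds in the finitely generated module $\Ext^n_R(R/I,T_n)$, and the induction continues. Apart from Sharp's construction, we quote only textbook facts, chiefly Cohen's structure theorem, local duality over a regular local ring, and flat base change.

The ideas have antecedents. Deligne used Grothendieck's finiteness theorem to show that perverse truncations preserve coherence (see \cite{AB}), and our induction is a concrete instance of that plan. Embedding the first unknown module in a finitely generated $\Ext$ is a familiar device in local cohomology; compare \cite{BL}. Lemma \ref{ann} belongs with Faltings' annihilator theorem \cite{F} and Schenzel's work on the ideal $\an(M)$ \cite{Sc}. General annihilator theorems for complexes are due to Divaani-Aazar and Zargar \cite{DZ} and, over CM-excellent rings, to Takahashi \cite{T}, who applies his to $t$-structures. We use none of these theorems. The point is that the truncations $T_n$ need only one easy case, which we prove directly.

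Section 1 fixes notation, and Section 2 proves Theorem \ref{intro}. In Section 3 we drop the hypothesis on the formal fibres and answer \cite[Question 4.3.1]{J}.

\section{Preliminaries}

Throughout, $R$ is a commutative noetherian ring and $M\neq0$ is a finitely generated $R$-module of finite dimension $d$. For $\fp\in\Supp M$ put $\h_M\fp=\dim M_\fp$. For an ideal $I$, let $\h_MI$ be the infimum of $\h_M\fp$ over the primes $\fp\in\Supp M$ containing $I$, with $\inf\emptyset=\infty$.

\subsection{Cousin complexes}

Put $H_n=\{\fp\in\Supp M:\h_M\fp\geq n\}$. We recall the construction of \cite[\S2]{S}. Start with $L_0=M$. Given $L_n$ with $\Supp L_n\subseteq H_n$, let
\[
\lambda_n:L_n\lo M^n:=\bigoplus_{\h_M\fp=n}(L_n)_\fp
\]
be the natural map, and set $U_n=\Ker\lambda_n$ and $L_{n+1}=\Coker\lambda_n$. Since $\lambda_n$ becomes bijective at every prime of $M$-height $n$,
\begin{equation}\label{supp}
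\Supp U_n\subseteq H_{n+1}\quad\text{and}\quad\Supp L_{n+1}\subseteq H_{n+1}.
\end{equation}
The Cousin complex is
\[
\C_R(M):\quad 0\lo M\overset{\lambda_0}{\lo} M^0\lo M^1\lo\cdots,
\]
where $M^{n-1}\to M^n$ is the composite $M^{n-1}\twoheadrightarrow L_n\to M^n$. Its cohomology in degree $n-1$ is $U_n$. So $\C_R(M)$ is finite exactly when every $U_n$ is finitely generated.

\subsection{Local cohomology of complexes}

All complexes are bounded, and local cohomology and $\Ext$ of complexes are taken in the derived sense. A complex $X$ is \emph{finite} if its cohomology modules are finitely generated. In that case every $\Ext^i_R(R/I,X)$ is finitely generated. Over a local ring $(A,\fm)$ we put $\depth X=\inf\{i:\lc^i_\fm(X)\neq0\}$.

We use \emph{local duality} \cite[V.6.2]{H} in this form: if $(Q,\fn)$ is a regular local ring of dimension $r$ and $Y$ is a finite complex over $Q$, then $\lc^i_\fn(Y)$ is the Matlis dual of $\Ext^{r-i}_Q(Y,Q)$. In particular, these two modules have the same annihilator.

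The following depth formula is well known (see \cite{I}).

\begin{lem}\label{depth}
Let $(A,\fm)\to(B,\fn)$ be a flat local homomorphism and $X$ a complex of $A$-modules. Then $\depth(X\otimes_AB)=\depth X+\depth B/\fm B$.
\end{lem}

\begin{proof}
Put $f=\depth B/\fm B$ and let $N$ be an $\fm$-torsion $A$-module. Then $\lc^j_\fn(N\otimes_A B)=0$ for $j<f$, by induction on length and passage to direct limits. Hence $\lc^f_\fn(-\otimes_A B)$ is left exact on such modules. If $N\neq0$, then $N$ contains $A/\fm$, so $\lc^f_\fn(N\otimes_A B)\neq0$. Now use the spectral sequence $\lc^j_\fn(\lc^i_\fm(X)\otimes_A B)\Rightarrow\lc^{i+j}_\fn(X\otimes_A B)$.
\end{proof}

Suppose that $R$ is local. For $\fP\in\Spec\wR$ and $\fp=\fP\cap R$, put $F_\fP=\wR_\fP/\fp\wR_\fP$. The rings $F_\fP$ with $\fP$ over $\fp$ are the local rings of the formal fibre over $\fp$. We have $\fP\in\Supp\wM$ if and only if $\fp\in\Supp M$, and then the dimension formula for flat maps \cite[Theorem A.11]{BH} gives
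\begin{equation}\label{dim}
\h_M\fp+\dim F_\fP=\dim\wM_\fP\leq d-\dim\wR/\fP.
\end{equation}
As $\wR$ is catenary, equality holds in \eqref{dim} when $\wM$ is equidimensional.

\section{Finite Cousin complexes}

\subsection{Truncations}

For $n\geq0$ consider the complex
\[
T_n:\quad 0\lo M^0\lo\cdots\lo M^{n-1}\lo L_n\lo0,
\]
with $L_n$ in degree $n$. Thus $T_0=M$.

\begin{lem}\label{trunc}
Let $n\geq0$.
\begin{itemize}
\item[\rm(a)] There is an exact triangle $U_n[-n]\to T_n\to T_{n+1}\to U_n[-n+1]$. In particular, if $T_n$ is finite and $U_n$ is finitely generated, then $T_{n+1}$ is finite.
\item[\rm(b)] If $\h_MI\geq n$, then $\Ext^n_R(R/I,T_n)\cong\Hom_R(R/I,L_n)$.
\item[\rm(c)] If $\fp\in\Supp M$, then $\depth(T_n)_\fp\geq\min\{n,\h_M\fp\}$. If $\h_M\fp\geq n$, then $\lc^n_\fp((T_n)_\fp)\cong\Gamma_\fp((L_n)_\fp)$.
\end{itemize}
\end{lem}

\begin{proof}
(a). Map $T_n$ to $T_{n+1}$ by the identity in degrees less than $n$ and by $\lambda_n$ in degree $n$. The kernel is $U_n[-n]$, and the cokernel is the exact complex $0\to\Coker\lambda_n\to L_{n+1}\to0$.

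(b), (c). Let $I$ be any ideal and $k<\h_MI$. On each summand $(L_k)_\fq$ of $M^k$, an element of $I\setminus\fq$ acts bijectively. So $\Ext^j_R(R/I,M^k)=0=\lc^j_I(M^k)$ for all $j$. Hence deleting from $T_n$ the terms of degree less than $\min\{n,\h_MI\}$ changes neither $\Ext_R(R/I,-)$ nor $\lc_I(-)$. When $\h_MI\geq n$, what remains is $L_n[-n]$. This gives (b). For (c), take $I=\fp$ and localize at $\fp$.
\end{proof}

Part (a) yields, for $\fp\in\Supp M$, the exact sequences
\begin{equation}\label{les}
\lc^{i-n}_\fp((U_n)_\fp)\to\lc^i_\fp((T_n)_\fp)\to\lc^i_\fp((T_{n+1})_\fp)\to\lc^{i-n+1}_\fp((U_n)_\fp).
\end{equation}

\begin{prop}\label{easy}
If $\C_R(M)$ is finite, then $M$ has a uniform local cohomological annihilator.
\end{prop}

\begin{proof}
By \eqref{supp} and prime avoidance, some $x$ outside the minimal primes of $M$ kills the finitely generated modules $U_0,\ldots,U_{d-1}$. Let $\fp\in\Supp M$ and $i<\h_M\fp$. Then $\lc^i_\fp((T_d)_\fp)=0$ by Lemma \ref{trunc}(c). By \eqref{les} and descending induction on $n$, the element $x^{d-n}$ kills $\lc^i_\fp((T_n)_\fp)$. So $x^d$ kills $\lc^i_\fp(M_\fp)$, which is $\lc^i_\fp(M)$ when $\fp$ is maximal.
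\end{proof}

\subsection{Annihilators of local cohomology}

From now on $(R,\fm)$ is local. For a finite complex $X$, put
\[
\an(X)=\bigcap_{i<d}\bigl(0:_R\lc^i_\fm(X)\bigr),
\]
where $d$ is still $\dim M$. The uniform local cohomological annihilators of $M$ are the elements of $\an(M)$ outside the minimal primes of $M$.

\begin{lem}\label{ann}
Let $X$ be a finite complex.
\begin{itemize}
\item[\rm(a)] $\an(X)\,\lc^i_\fp(X_\fp)=0$ for all $\fp\in\Supp M$ and $i<\h_M\fp$.
\item[\rm(b)] A prime of $R$ contains $\an(X)$ if and only if it contains $\fp=\fP\cap R$ for some $\fP\in\Spec\wR$ such that
\begin{equation}\label{bad}
\depth X_\fp+\depth F_\fP<d-\dim\wR/\fP.
\end{equation}
\end{itemize}
\end{lem}

\begin{proof}
By Cohen's theorem, $\wR$ is a quotient of a regular local ring $Q$, of dimension $r$ say. Put $\wX=X\otimes_R\wR$ and
\[
K=\bigoplus_{j>r-d}\Ext^j_Q(\wX,Q).
\]
As $Q$ is regular, $K$ is a finitely generated $\wR$-module. For $\fP\in\Spec\wR$, the localization of $Q$ at the preimage of $\fP$ is regular of dimension $r-\dim\wR/\fP$. Local duality over this localization shows that
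\begin{equation}\label{dual}
K_\fP\quad\text{and}\quad\bigoplus_{i<d-\dim\wR/\fP}\lc^i_\fP(\wX_\fP)\quad\text{have the same annihilator.}
\end{equation}
Taking for $\fP$ the maximal ideal, we get $\an(X)=0:_RK$ by flat base change.

(a). Choose $\fP$ minimal over $\fp\wR$. Then $\fP$ lies over $\fp$, and flat base change gives
\[
\lc^i_\fp(X_\fp)\hookrightarrow\lc^i_\fp(X_\fp)\otimes_{R_\fp}\wR_\fP\cong\lc^i_\fP(\wX_\fP).
\]
By \eqref{dim} we have $i<d-\dim\wR/\fP$, so $\an(X)$ kills the last module by \eqref{dual}.

(b). By \eqref{dual} and Lemma \ref{depth}, inequality \eqref{bad} holds exactly when $\fP\in\Supp K$. The claim follows, since the radical of $0:_RK$ is the intersection of the finitely many primes $\fP\cap R$ with $\fP\in\Min K$.
\end{proof}

\begin{cor}\label{height}
Assume that $\wM$ is equidimensional and that the formal fibres over the primes of $M$-height at most $n$ are Cohen-Macaulay. If $T_n$ is finite, then $\h_M\an(T_n)>n$.
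\end{cor}

\begin{proof}
Suppose that a prime of $M$-height at most $n$ contains $\an(T_n)$. It then contains some $\fp=\fP\cap R$ satisfying \eqref{bad} for $X=T_n$. In particular $(T_n)_\fp\neq0$, so $\fp\in\Supp M$ and $\h_M\fp\leq n$. Now $F_\fP$ is Cohen-Macaulay and equality holds in \eqref{dim}. Therefore \eqref{bad} reads $\depth(T_n)_\fp<\h_M\fp$, contrary to Lemma \ref{trunc}(c).
\end{proof}

\subsection{The characterization}

\begin{proof}[Proof of Theorem \ref{intro}]
(i)$\Rightarrow$(ii). The complex $T_0=M$ is finite. By Lemma \ref{trunc}(a) and induction, it suffices to show that $U_n$ is finitely generated whenever $T_n$ is finite. Put $\fa=\an(T_n)$, so that $\h_M\fa>n$ by Corollary \ref{height}.

The ideal $\fa$ kills $\Gamma_\fp((U_n)_\fp)$ for every $\fp\in\Supp M$. Indeed, if $\h_M\fp\leq n$, this module is zero by \eqref{supp}. If $\h_M\fp>n$, it is contained in $\Gamma_\fp((L_n)_\fp)\cong\lc^n_\fp((T_n)_\fp)$, which $\fa$ kills by Lemma \ref{ann}(a).

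It follows by induction on $k$ that $\Supp\fa^kU_n\subseteq H_k$. For if this holds for $k$ and $\h_M\fp=k$, then $(\fa^kU_n)_\fp$ is $\fp$-torsion, hence is killed by $\fa$. Since $H_{d+1}=\emptyset$, the ideal $I=\fa^{d+1}$ kills $U_n$. By Lemma \ref{trunc}(b),
\[
U_n\subseteq(0:_{L_n}I)\cong\Ext^n_R(R/I,T_n),
\]
and the last module is finitely generated because $T_n$ is finite.

(ii)$\Rightarrow$(iii). This is Proposition \ref{easy}, in which $R$ need not be local.

(iii)$\Rightarrow$(i). Let $\fP\in\Min\wM$ and $\fp=\fP\cap R$. By \eqref{dim}, both $M_\fp$ and $F_\fP$ have dimension zero, hence depth zero. Thus $\fp\in\Min M$, and so $\an(M)\nsubseteq\fp$. By Lemma \ref{ann}(b), inequality \eqref{bad} fails for $X=M$. This says that $\dim\wR/\fP\geq d$, so $\wM$ is equidimensional.
\end{proof}

\section{Applications to formal fibres}

The lemmas above also show exactly which formal fibres matter. Part (a) of the next theorem is \cite[Theorem 4.2.2]{J}. The ``only if'' half of (b) answers \cite[Question 4.3.1]{J}, which is settled there for $\dim M\leq3$ and for non-Cohen-Macaulay locus of dimension at most one. Kawasaki's converse \cite[Theorem 1.4]{K} assumes finiteness for all equidimensional modules, and related converses for $t$-structures appear in \cite{HM}. We have not found the statement for a single module in the literature.

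\begin{thm}\label{fibres}
Let $R$ be any noetherian local ring.
\begin{itemize}
\item[\rm(a)] $M$ has a uniform local cohomological annihilator if and only if $\wM$ is equidimensional and the formal fibres over all $\fp\in\Min M$ are Cohen-Macaulay.
\item[\rm(b)] $\C_R(M)$ is finite if and only if $\wM$ is equidimensional and the formal fibres over all $\fp\in\Supp M$ are Cohen-Macaulay.
\end{itemize}
\end{thm}

\begin{proof}
The ``if'' half of (a) follows from Corollary \ref{height} with $n=0$ and prime avoidance. That of (b) is the proof of (i)$\Rightarrow$(ii), which used only the fibres over $\Supp M$.

Conversely, $\wM$ is equidimensional in both cases, because the proofs of (ii)$\Rightarrow$(iii)$\Rightarrow$(i) used no hypothesis on the fibres. Let $\fp\in\Supp M$ and $h=\h_M\fp$. Suppose that there is a finite complex $X$ with
\[
\an(X)\nsubseteq\fp\quad\text{and}\quad\depth X_\fp\leq h.
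\]
Then, for every $\fP$ over $\fp$, Lemma \ref{ann}(b) and \eqref{dim} give
\[
h+\depth F_\fP\geq d-\dim\wR/\fP\geq h+\dim F_\fP.
\]
So the formal fibre over $\fp$ is Cohen-Macaulay.

For (a), take $X=M$. For (b), take $X=T_d$. This complex is finite by Lemma \ref{trunc}(a), and $\an(T_d)=R$ by Lemma \ref{trunc}(c). By \eqref{supp}, the module $(U_n)_\fp$ is zero or has dimension less than $h-n$. So for $i=h$ the outer terms of \eqref{les} vanish, by Grothendieck's vanishing theorem. Hence $\lc^h_\fp((T_d)_\fp)\cong\lc^h_\fp(M_\fp)$, which is non-zero by Grothendieck's non-vanishing theorem. Thus $\depth(T_d)_\fp\leq h$.
\end{proof}

This also settles \cite[Problem 4.3.4]{J}.

\begin{cor}
If $\C_R(M)$ is finite and $x\in\fm$ is a non-zero-divisor on $M$, then $\C_R(M/xM)$ is finite.
\end{cor}

\begin{proof}
Each $\fP\in\Min(\wM/x\wM)$ has $\dim\wM_\fP=1$, so $\dim\wR/\fP=d-1$ by the equality in \eqref{dim}. As $\Supp M/xM\subseteq\Supp M$, Theorem \ref{fibres}(b) applies to $M/xM$.
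\end{proof}

\end{document}
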